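\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}[lemma]{Observation}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Dist}{\Delta}
\newcommand{\wDist}{\widehat{\Delta}}
\newcommand{\hp}{\widehat{p}}

\newcommand{\MainStatement}{%
For every word $w$ of length $k$, text $T$ and distribution $p$, the estimate $\wDist=\Dist(T,w,\hp)$ can be computed from a sample of size $s$ with empirical distribution $\hp$, and satisfies
\[
\E\left[\,|\wDist-\Dist(T,w,p)|\,\right]\le 2\sqrt{k/s}\;.
\]
In particular, for every $\delta\in(0,1)$, if $s\ge 36k/\delta^2$, then $|\wDist-\Dist(T,w,p)|\le\delta$ with probability at least $2/3$.}

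\title{A simple analysis of sample-based distance-approximation\\ for subsequence-freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the task of estimating how far a text $T$ is from avoiding a word $w$ of length $k$ as a subsequence. The algorithm sees only random positions of $T$, drawn from an unknown distribution $p$, and the distance is weighted by $p$. Cohen Sidon and Ron (ICALP 2023) proved that $O((k^2/\delta^2)\log(k/\delta))$ samples suffice for additive error $\delta$.

We give a short, self-contained proof of their theorem, which also improves the sample size to $\lceil 36k/\delta^2\rceil$. The algorithm outputs the distance under the empirical distribution of the sample. Its analysis consists of a greedy matching argument and a second-moment calculation.
\end{abstract}

\section{Introduction}

A distance-approximation algorithm~\cite{PRR} inspects a small part of an object and estimates how much of the object has to be changed for it to have a given property. Here the object is a \emph{text} $T=t_1\dots t_n$, and the property is determined by a \emph{word} $w=w_1\dots w_k$, both over an alphabet $\Sigma$.\footnote{We assume that $|\Sigma|\ge2$, as otherwise no symbol can be changed. We write $[n]=\{1,\dots,n\}$.} A \emph{copy} of $w$ in $T$ is a sequence of indices $j_1<\dots<j_k$ with $t_{j_i}=w_i$ for all $i\in[k]$. A text with no copy of $w$ is \emph{$w$-free}.

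For a distribution $q$ over $[n]$ and a set $D\subseteq[n]$, let $q(D)=\sum_{j\in D}q_j$. The distance of $T$ to $w$-freeness under $q$ is
\[
\Dist(T,w,q)=\min\left\{\,q(\{j: t'_j\ne t_j\}) \;:\; T'=t'_1\dots t'_n\in\Sigma^n \text{ is $w$-free}\,\right\}.
\]
In the \emph{distribution-free sample-based model}, the algorithm is given $w$ and a sample of $s$ pairs $(J_r,t_{J_r})$, where $J_1,\dots,J_s$ are drawn independently from an unknown distribution $p$ over $[n]$. Its goal is to estimate $\Dist(T,w,p)$.

The main theorem of Cohen Sidon and Ron~\cite[Thm.~1.2]{CSR} says that $\Theta\left(\frac{k^2}{\delta^2}\log\frac{k}{\delta}\right)$ samples suffice to do so within additive error $\delta$, with probability at least $2/3$.

\subsection{Our results}

The \emph{empirical distribution} of the sample is given by $\hp_j=|\{r\in[s]:J_r=j\}|/s$. We show that it is enough to use $\hp$ in place of $p$.

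\begin{theorem}\label{thm:main}
\MainStatement
\end{theorem}

This implies the theorem of~\cite{CSR} in full, including its uniform case~\cite[Thm.~1.1]{CSR}, and saves a factor of order $k\log(k/\delta)$ in the sample size. The estimate can be computed with $O(ks+s\log s)$ operations. For $s=\lceil 36k/\delta^2\rceil$, this is within the running time stated in~\cite{CSR}.

\subsection{A high-level discussion of our proof}

The proof in~\cite{CSR} starts from a theorem of Ron and Rosin~\cite{RR}, which equates the unweighted distance with the maximum number of ``role-disjoint'' copies of $w$. It derives a recursion for this number, and bounds the effect of coarsening the recursion and of perturbing its inputs. To pass to a general $p$, it learns a partition of $[n]$ into light and heavy intervals, rounds $p$, inserts separators into the word and the text, and splits symbols to make the distribution uniform.

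We need none of these steps, because we work with the sets of modified indices instead of with copies. The proof has two parts.

\paragraph{The distance is a minimum over simple sets.}
An optimal way to make $T$ free of $w$ is to cut it into at most $k$ pieces and to change the occurrences of $w_i$ in the $i$-th piece. The candidate sets of changed indices do not depend on the distribution. Once the indices are sorted by their symbols, each candidate is a union of at most $k$ intervals.

\paragraph{One sample estimates all these sets.}
We feed the errors $\hp_j-p_j$, one by one, into a counter that is confined to $[-a,a]$. The error on an interval is at most $2a$ plus the amount by which the counter overflows there. Tracking the square of the counter shows that the expected total overflow is at most $1/(2as)$. Hence the largest error on a union of $k$ intervals has expectation at most $2ka+1/(2as)$, and it remains to choose $a$.

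\subsection{Related results}

Ron and Rosin~\cite{RR} showed that testing $w$-freeness with one-sided error in this model, with distance parameter $\epsilon$, has sample complexity $\Theta(k/\epsilon)$. For distance approximation, Blum and Hu~\cite{BH} obtained the bound $\widetilde O(k/\delta^2)$ for unions of intervals, which correspond to alternating binary words. For general words, we know of no proof other than that of~\cite{CSR}. That paper points to the thesis~\cite{CS} for a step towards the right dependence on the parameters of $w$; we have not seen the thesis.

Our first part (Lemma~\ref{lem:cuts}) uses the folklore greedy matching of a subsequence. For uniform weights, its formula is essentially what one gets by unrolling the recursion in~\cite[Claim~2.1]{CSR} and applying the theorem of~\cite{RR}. Proving it directly, for all weights, is what makes the reductions unnecessary. Chandramouleeswaran, Mishra and Varma~\cite{CMV} use a similar description by cut points for testing permutation-pattern freeness of arrays with few distinct values, under the uniform distribution. They then round the cut points and apply Hoeffding's inequality and a union bound.

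The statement of our second part (Lemma~\ref{lem:intervals}) is known up to the constant. It is the Vapnik--Chervonenkis inequality for unions of intervals, whose logarithm-free form is usually proved by chaining (see~\cite{DL}). We give a direct proof, whose ingredients are borrowed as follows. The confined counter is the two-sided Skorokhod reflection, whose connection to the truncated variation of a path is described in~\cite{Milos}. The use of its square follows Zinkevich's analysis of projected gradient descent~\cite{Zin}. Equation~\eqref{eq:neg} is an instance of negative dependence for balls in bins~\cite{DR}. No result from these works is assumed below.

\subsection{Further research}

For binary words, $\Omega(1/\delta^2)$ samples are necessary when $\delta$ is small and $n$ is large~\cite[Thm.~4.1]{CSR}. For a small constant $\delta$, the lower bound of Blais, Ferreira Pinto Jr.\ and Harms~\cite{BFH} for unions of intervals shows that alternating words require nearly linearly many samples in $k$. We do not determine the optimal joint dependence on $k$ and $\delta$, nor which words admit better bounds.

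\subsection{Organization}

Section~\ref{sec:cuts} characterizes the distance, and Section~\ref{sec:approx} analyzes the sample and proves Theorem~\ref{thm:main}. Appendix~\ref{app:time}, which is not needed for the theorem, deals with the running time.

\section{The distance as a minimum over cuts}\label{sec:cuts}

Fix $T$ and $w$. We first define the candidate sets of indices to be changed.

\begin{definition}\label{def:cut}
A \emph{cut} is a sequence $c$ of integers $0=c_0<c_1<\dots<c_k$ with $c_k>n$. For a cut $c$, let
\[
D_c^i=\{j\in[n] \;:\; c_{i-1}<j<c_i \text{ and } t_j=w_i\}
\qquad\text{and}\qquad
D_c=D_c^1\cup\dots\cup D_c^k\;.
\]
\end{definition}

\begin{lemma}\label{lem:cuts}
For every distribution $q$ over $[n]$, we have $\Dist(T,w,q)=\min_c q(D_c)$, where $c$ ranges over all cuts.
\end{lemma}

\begin{proof}
Given a cut $c$, change every $t_j$ with $j\in D_c^i$ to a symbol other than $w_i$, for each $i\in[k]$. The new text has no $w_i$ strictly between positions $c_{i-1}$ and $c_i$. Suppose that it has a copy $j_1<\dots<j_k$ of $w$, and set $j_0=0$. If $j_{i-1}\ge c_{i-1}$, then $j_i$ is a position of $w_i$ after $c_{i-1}$, so $j_i\ge c_i$. By induction $j_k\ge c_k>n$, which is impossible. Thus the new text is $w$-free, and $\Dist(T,w,q)\le q(D_c)$.

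Conversely, let $T'\in\Sigma^n$ be $w$-free, and match $w$ greedily in the concatenation $T'w$. That is, set $c_0=0$ and let $c_i$ be the first position after $c_{i-1}$ that holds $w_i$. (By induction, it exists and is at most $n+i$.) Since $T'$ is $w$-free, $c_k>n$, so $c$ is a cut. As $T'$ has no $w_i$ strictly between $c_{i-1}$ and $c_i$, it differs from $T$ on all of $D_c$. Choosing $T'$ closest to $T$ under $q$ gives $\Dist(T,w,q)\ge q(D_c)$.
\end{proof}

Now list the indices in $[n]$ by their symbols $t_j$ (in any fixed order of the symbols), breaking ties by increasing $j$. The occurrences of one symbol between two given positions are consecutive in this list, which gives the following.

\begin{observation}\label{obs:sort}
In this ordering of $[n]$, which depends only on $T$, every $D_c$ is a union of at most $k$ disjoint intervals, namely the nonempty sets among $D_c^1,\dots,D_c^k$.
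\end{observation}

\section{Distribution-free distance approximation}\label{sec:approx}

\subsection{Estimating the weights of unions of intervals}

The next lemma involves only the distribution and the sampled indices.

\begin{lemma}\label{lem:intervals}
Let $\hp$ be the empirical distribution of $s$ independent draws $J_1,\dots,J_s$ from a distribution $p$ over $[n]$. Then
\[
\E\Big[\max_D|\hp(D)-p(D)|\Big]\le 2\sqrt{k/s}\;,
\]
where $D$ ranges over all unions of at most $k$ disjoint intervals of $[n]$.
\end{lemma}

\begin{proof}
Let $e_j=\hp_j-p_j$ and $a=1/(2\sqrt{ks})$. Set $X_0=0$, and for $j=1,\dots,n$ define the counter $X_j$ and the overflow $L_j$ by
\[
X_j=\text{the point of $[-a,a]$ closest to } X_{j-1}+e_j\;,
\qquad
L_j=X_{j-1}+e_j-X_j\;.
\]
The sum of $e_j=(X_j-X_{j-1})+L_j$ over an interval $I$ telescopes, so its absolute value is at most $2a+\sum_{j\in I}|L_j|$. Hence
\begin{equation}\label{eq:det}
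\max_D|\hp(D)-p(D)|\le 2ka+\sum_{j=1}^n|L_j|\;.
\end{equation}

We turn to the total overflow. If $L_j\ne0$, then $X_j=\pm a$, with the same sign as $L_j$. So $X_jL_j=a|L_j|$ always holds, and
\begin{equation}\label{eq:square}
X_j^2+2a|L_j|\;\le\;(X_j+L_j)^2\;=\;(X_{j-1}+e_j)^2\;=\;X_{j-1}^2+2X_{j-1}e_j+e_j^2\;.
\end{equation}
Since $s\hp_j$ is binomial, $\E[e_j^2]\le p_j/s$. We claim that $\E[X_{j-1}e_j]\le0$. If $p_j=0$, then $e_j=0$, so assume $p_j>0$. By its definition, $X_{j-1}$ is a nondecreasing function of $\hp_1,\dots,\hp_{j-1}$. Conditioning on $J_r=j$ amounts to overwriting the $r$-th draw by $j$, which increases none of these values. Therefore
\begin{equation}\label{eq:neg}
\E[X_{j-1}\hp_j]\;=\;\frac1s\sum_{r=1}^s p_j\,\E[X_{j-1}\mid J_r=j]\;\le\;p_j\,\E[X_{j-1}]\;,
\end{equation}
as claimed.

Taking expectations in Equation~\eqref{eq:square} and summing over $j$, we get
\[
\E[X_n^2]+2a\sum_{j=1}^n\E[|L_j|]\;\le\;\sum_{j=1}^n\frac{p_j}{s}\;=\;\frac1s\;.
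\]
Thus the right-hand side of Equation~\eqref{eq:det} has expectation at most $2ka+1/(2as)=2\sqrt{k/s}$.
\end{proof}

\subsection{Putting the two parts together}

We recall the theorem and complete its proof.

\medskip\noindent
\textbf{Theorem~\ref{thm:main}.}~{\itshape\MainStatement}

\begin{proof}
By Lemma~\ref{lem:cuts}, $\wDist=\min_c\hp(D_c)$. Whether $J_r\in D_c$ depends only on $c$, $w$ and the pair $(J_r,t_{J_r})$, so $\wDist$ can be computed from the sample. Applying the same lemma to $p$,
\[
|\wDist-\Dist(T,w,p)|\;=\;\Big|\min_c\hp(D_c)-\min_c p(D_c)\Big|\;\le\;\max_c|\hp(D_c)-p(D_c)|\;.
\]
Rename the indices according to the ordering in Observation~\ref{obs:sort}. Lemma~\ref{lem:intervals} then bounds the expectation of the right-hand side by $2\sqrt{k/s}$. For $s\ge36k/\delta^2$ this is at most $\delta/3$, and by Markov's inequality the error exceeds $\delta$ with probability at most $1/3$.
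\end{proof}

\appendix

\section{Computing the estimate}\label{app:time}

Let $d_i(j)$ be the least $\hp$-weight of changes that make $t_1\dots t_j$ free of $w_1\dots w_i$, so that $\wDist=d_k(n)$. Here $d_i(0)=0$ for $i\ge1$, and $d_0(j)=\infty$, since every text contains the empty word.

For a text $U$ and a symbol $x$, the text $Ux$ is free of $w_1\dots w_i$ exactly when one of the following holds: $U$ is free of $w_1\dots w_{i-1}$; or $U$ is free of $w_1\dots w_i$ and $x\ne w_i$. Hence, for $i,j\ge1$,
\[
d_i(j)=\min\left\{\,d_{i-1}(j-1),\;\; d_i(j-1)+\hp_j\cdot\mathbf{1}[t_j=w_i]\,\right\}.
\]
Since $d_i(j-1)\le d_{i-1}(j-1)$, an index with $\hp_j=0$ leaves all the values unchanged and can be skipped. It therefore suffices to sort the sample by index and update $k$ values at each sampled index. This takes $O(ks+s\log s)$ operations, and does not require knowing $n$.

\end{document}
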